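\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}

\title{Stationary equilibria of Bewley economies are generically finite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Economies in which households save against income risk under a borrowing constraint are a standard tool of macroeconomics. Their stationary equilibria are known to be unique only under restrictive assumptions, and multiplicity does occur. The classical theorems on generic finiteness of equilibria do not apply directly, because aggregate savings are an average of nonsmooth saving rules over an endogenous distribution. We show that, for almost every discount factor, the Aiyagari and Huggett economies have a finite and odd number of stationary equilibria, all of them regular. Risk aversion need not be low or constant, and income need not have a density. The proof rests on a comparison principle for the Euler equation, which places the equilibria on a Lipschitz curve without any estimate on derivatives of the wealth distribution. The same principle gives generic local uniqueness with risky returns and unbounded wealth, with endogenous labor, and with several markets when discount factors are dispersed.
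\end{abstract}

\section{Introduction}\label{sec:intro}

In the economies of Bewley \cite{Bew86}, Huggett \cite{Hug93} and Aiyagari \cite{Aiy94}, a continuum of households accumulate an asset to insure themselves against idiosyncratic shocks. A stationary equilibrium is an interest rate at which the mean of the invariant wealth distribution equals the demand for savings. Existence is well understood---see, e.g., \cite{Aci18,AJ15}---but much less is known about the number of equilibria.

Uniqueness has been established when savings increase with the interest rate, essentially for relative risk aversion at most one---see, e.g., \cite{Lig20,AHL22,LW22}. In general it fails. Multiple equilibria were constructed in \cite{Tod17} and observed numerically in \cite{Aci18}, and a proof of multiplicity in the Aiyagari model was recently given in \cite{Wal26}. We refer to \cite{TW24} for a survey.

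When uniqueness fails, one asks whether equilibria are at least finite in number, since local comparative statics presuppose that they are isolated. For finite economies, Debreu \cite{Deb70} answered this question generically with Sard's theorem. His argument has been extended to nonsmooth demand functions that map null sets to null sets, such as Lipschitz ones \cite{Rad73,Sha94}, and to economies definable in an o-minimal structure \cite{BZ92}. All these results require regularity of the excess demand. In a Bewley economy, the saving rule has kinks, the wealth distribution has atoms, and both come from infinite-horizon fixed point problems, so this regularity is not available a priori. To our knowledge, it was not known whether stationary equilibria are generically finite, or even isolated, outside the cases where they are unique.

\paragraph{Contributions and organization.}
We prove that they are, taking the discount factor $\beta$ as the generic parameter.

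We first realize stationary wealth, for all parameter values at once, on a single probability space (Section~\ref{sec:rules}). We then show that the effect of \emph{any} small change of prices on the saving rule is outweighed by a proportional increase of $\beta$ (Section~\ref{sec:regularity}). That savings increase with $\beta$ at fixed prices is known \cite{AJ15}. The new point is that they increase in a whole cone of directions, although they need not be monotone in prices. It follows that the set of equilibria lies on a Lipschitz graph over the interest rate, and the area formula then gives generic finiteness (Section~\ref{sec:finite}). The result for the Aiyagari and Huggett economies is Theorem~\ref{thm:canonical}. Proofs that adapt known arguments are collected in the Appendix.

\section{Saving rules and stationary wealth}\label{sec:rules}

In this section, we describe the problem of a household and express its stationary wealth as an increasing limit along the history of its shocks.

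\subsection{The household problem}

Let $(z_t)$ be a Markov chain on a finite set $Z$, with irreducible transition matrix $\Pi$. Prices are described by a parameter $p$ in an open set $P\subseteq\bR^d$. A household with wealth $a\ge0$ and shock $z$ has resources
\[
x(a,z)=R(z,p)\,a+y(z,p),
\]
where the gross return $R$ and the income $y$ are positive and locally Lipschitz in $p$. It chooses $a_{t+1}\in[0,x(a_t,z_t))$, spends $c_t=x(a_t,z_t)-a_{t+1}$, and maximizes $\bE\sum_{t\ge0}\beta^tu(c_t,z_t,p)$.

We assume that $u$ is $C^1$ and strictly concave in $c>0$. We also assume that the marginal utility $M=\partial_cu$ is positive, that it tends to $+\infty$ as $c\to0$, and that $\log M$ is locally Lipschitz in $(c,p)$.

Write $b=\log\beta$ and $\theta=(p,b)$, and let $D$ be the matrix
\[
D(z,z')=\beta\,\Pi(z,z')R(z',p).
\]
We denote by $\Omega$ the open set of parameters $\theta$ for which $\beta<1$ and the spectral radius of $D$ is less than $1$. When $R$ does not depend on $z$, the second condition is the usual one, $\beta R<1$. The following statement is essentially contained in \cite{LS14,MST20}.

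\begin{proposition}\label{prop:rule}
For $\theta\in\Omega$, the unique optimal plan is given by a saving rule $a_{t+1}=g(a_t,z_t)$. The functions $g$ and $c=x-g$ are continuous and nondecreasing in $a$. The function $h(a,z)=M(c(a,z),z,p)$ is bounded and satisfies the Euler equation
\begin{equation}\label{eq:euler}
h(a,z)\ge\sum_{z'}D(z,z')\,h(g(a,z),z'),\qquad\text{with equality if }g(a,z)>0.
\end{equation}
\end{proposition}

\begin{proof}
See Appendix.
\end{proof}

We write $g_\theta$, $c_\theta$, $h_\theta$ when the parameter matters.

\subsection{Stationary wealth from the history of shocks}

Let $(z_t)_{t\in\mathbb Z}$ be the stationary version of the chain. Following the backward construction of Loynes \cite{Loy62}, consider a household that has zero wealth at time $-n$ and then follows $g_\theta$. As $g_\theta$ is nondecreasing, its wealth at a fixed time $t$ is nondecreasing in $n$.

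\begin{definition}
The limit of this wealth as $n\to\infty$ is denoted by $a_t(\theta)\in[0,+\infty]$. The \emph{aggregate savings} are $A(\theta)=\bE\,a_0(\theta)\in[0,+\infty]$.
\end{definition}

\begin{proposition}\label{prop:stationary}
Let $\theta\in\Omega$. The chain $(a_t,z_t)$ defined by $g_\theta$ has an invariant probability if and only if $a_0(\theta)<\infty$ almost surely. In that case the invariant probability is unique, and it is the law of $(a_0(\theta),z_0)$.
\end{proposition}

\begin{proof}
See Appendix.
\end{proof}

Since the variables $a_0(\theta)$ are functions of the same history, invariant distributions for different parameters can be compared path by path.

\section{Regularity of aggregate savings}\label{sec:regularity}

\subsection{Background on nonsmooth Sard theorems}\label{sec:background}

We use three classical facts---see, e.g., \cite{EG15} for the first two and \cite{Ban25} for the third.
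\begin{enumerate}
\item A real Lipschitz function on a subset of $\bR^d$ has a Lipschitz extension to $\bR^d$.
\item (Area formula.) Let $B$ be a locally Lipschitz map from an open subset of $\bR^d$ to $\bR^d$. For any compact subset $Q$ of its domain,
\[
\int_{\bR^d}\#\big(Q\cap B^{-1}(s)\big)\,ds=\int_Q|\det B'|<\infty .
\]
Moreover, for almost every $s$, the map $B$ is differentiable with invertible derivative at every point of $B^{-1}(s)$.
\item (Banach's theorem.) If $B$ is a continuous real function on a compact interval, then $\int_\bR\#B^{-1}(s)\,ds$ equals the total variation of $B$.
\end{enumerate}

\subsection{A comparison principle for saving rules}

Our arguments need consumption to be comparable to wealth, and marginal utility to have bounded elasticity, on a set that households never leave.

\begin{definition}\label{def:admissible}
A parameter $\theta_0\in\Omega$ is \emph{admissible} if there exist a neighborhood $U$ of $\theta_0$, a constant $C$, and an interval $J$ equal to $[0,\bar a]$ or $[0,\infty)$, such that:
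\begin{enumerate}
\item for $\theta\in U$ and $(a,z)\in J\times Z$, one has $g_\theta(a,z)\in J$ and $c_\theta(a,z)\ge(1+a)/C$;
\item for all prices $p,\tilde p$ occurring in $U$, and all $c,\tilde c$ in an interval that contains the values $c_\theta(a,z)$ above,
\[
|\log M(\tilde c,z,\tilde p)-\log M(c,z,p)|\le C\big(|\log\tilde c-\log c|+|\tilde p-p|\big).
\]
\end{enumerate}
\end{definition}

Admissibility is an open condition. Section~\ref{sec:examples} shows that it holds in the usual models. The next proposition is the key step of the article.

\begin{proposition}\label{prop:comparison}
Let $\theta_0$ be admissible. After shrinking $U$, there exist $L,\kappa>0$ with the following property. If $\theta=(p,b)$ and $\tilde\theta=(\tilde p,\tilde b)$ belong to $U$ and
\[
\sigma:=\tilde b-b-L|\tilde p-p|\ge0,
\]
then $g_{\tilde\theta}\ge(1+\kappa\sigma)\,g_\theta$ on $J\times Z$.
\end{proposition}

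\begin{proof}
We may assume that $\tilde\theta\ne\theta$. Put $\delta=|\tilde p-p|$ and mark with a tilde the quantities attached to $\tilde\theta$. Take $U$ relatively compact in $\Omega$, and small enough for $R$ and $y$ to be Lipschitz on it. Below, $C$ denotes constants that depend only on $U$ and on the constant of Definition~\ref{def:admissible}. On $J\times Z$ we have
\begin{equation}\label{eq:basic}
|\tilde x-x|\le C\delta(1+a),\qquad \frac{1+a}{C}\le c,\tilde c\le C(1+a),\qquad 1+g\le C(1+a).
\end{equation}
Since $M$ is decreasing in $c$, the second condition of Definition~\ref{def:admissible} gives the one-sided bound
\begin{equation}\label{eq:onesided}
\log M(c_2,z,p_2)\ge\log M(c_1,z,p_1)-C\Big(\frac{(c_2-c_1)_+}{c_1}+|p_2-p_1|\Big).
\end{equation}
Define, on $J\times Z$,
\[
\eta=\tilde g-g,\qquad\psi=\log\tilde h-\log h,\qquad\lambda=\inf_{J\times Z}\psi .
\]
By \eqref{eq:basic} and \eqref{eq:onesided}, $\lambda$ is finite. We claim that there is a constant $C_1>0$ such that, at every $(a,z)\in J\times Z$,
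\begin{align}
\psi&\ge-C_1\delta&&\text{if }\eta\ge0,\label{eq:i}\\
\psi&\le C_1\delta+C_1\frac{\eta_+}{1+g},&&\label{eq:ii}\\
\psi&\ge\lambda+\tilde b-b-C_1\delta-C_1\frac{\eta_+}{1+g}&&\text{if }g>0.\label{eq:iii}
\end{align}

We have $\tilde c-c=\tilde x-x-\eta$. If $\eta\ge0$, then $(\tilde c-c)_+\le C\delta(1+a)$, and \eqref{eq:onesided} gives \eqref{eq:i}. In all cases $(c-\tilde c)_+\le C\delta(1+a)+\eta_+$. Applying \eqref{eq:onesided} with the two parameters exchanged, and then \eqref{eq:basic}, gives \eqref{eq:ii}.

For \eqref{eq:iii}, note that $\tilde D\ge e^{\tilde b-b-C\delta}D$ entrywise. The Euler inequality for $\tilde\theta$ and the definition of $\lambda$ yield
\[
\tilde h(a,z)\ge\sum_{z'}\tilde D(z,z')\tilde h(\tilde g,z')\ge e^{\lambda+\tilde b-b-C\delta}\sum_{z'}D(z,z')h(\tilde g,z'),
\]
where $g$ and $\tilde g$ are evaluated at $(a,z)$. Both $c$ and the saving rule are nondecreasing in wealth, so $c(\tilde g,z')\le c(g,z')+C\eta_+$. As $c(g,z')\ge(1+g)/C$, the bound \eqref{eq:onesided} gives
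\[
h(\tilde g,z')\ge e^{-C\eta_+/(1+g)}h(g,z').
\]
When $g>0$, the Euler equation for $\theta$ is an equality, and \eqref{eq:iii} follows.

Now set $L=4C_1$. Since $\tilde\theta\ne\theta$ and $\sigma\ge0$,
\[
\tilde b-b-3C_1\delta=\sigma+C_1\delta>0 .
\]
At a point where $\eta<0$ we have $g>0$, so \eqref{eq:iii} applies with $\eta_+=0$. At the other points \eqref{eq:i} applies. Taking the infimum,
\[
\lambda\ge\min\big(-C_1\delta,\ \lambda+\tilde b-b-C_1\delta\big).
\]
The second term is strictly larger than $\lambda$, hence $\lambda\ge-C_1\delta$. Inserting this in \eqref{eq:iii} and comparing with \eqref{eq:ii}, we obtain, wherever $g>0$,
\[
2C_1\frac{\eta_+}{1+g}\ge\sigma+C_1\delta>0 .
\]
Thus $\eta=\eta_+\ge\kappa\sigma g$ at these points, with $\kappa=1/(2C_1)$. Where $g=0$ there is nothing to prove.
\end{proof}

The comparison passes to the stationary regime with no loss.

\begin{corollary}\label{cor:cone}
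Under the assumptions of Proposition~\ref{prop:comparison}, $a_t(\tilde\theta)\ge(1+\kappa\sigma)\,a_t(\theta)$ for every $t$. In particular, $A(\tilde\theta)\ge(1+\kappa\sigma)A(\theta)$.
\end{corollary}

\begin{proof}
Start two households with zero wealth at time $-n$ and give them the same shocks. Both stay in $J$. If $\tilde a_t\ge a_t$, then
\[
\tilde a_{t+1}=g_{\tilde\theta}(\tilde a_t,z_t)\ge g_{\tilde\theta}(a_t,z_t)\ge(1+\kappa\sigma)\,a_{t+1}.
\]
Conclude by induction on $t$, and let $n\to\infty$.
\end{proof}

\subsection{Examples of admissible households}\label{sec:examples}

The two statements below are proved in the Appendix.

\paragraph{Riskless returns.}
This is the setting of \cite{Hug93,Aiy94}. The boundedness of wealth goes back to \cite{SE77,Aci18}. We need it locally uniformly in the parameters.

\begin{proposition}\label{prop:riskless}
Assume that $R$ does not depend on $z$ and that $M\to0$ as $c\to\infty$. Assume also that for all $\Delta\ge0$ and $z,z'\in Z$, the ratio $M(c-\Delta,z',p)/M(c,z,p)$ tends to $1$ as $c\to\infty$, locally uniformly in $p$. Then every $\theta\in\Omega$ is admissible with $J$ bounded, and $A$ is finite and continuous on $\Omega$.
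\end{proposition}

These assumptions, and those of Section~\ref{sec:rules}, hold when $u=u(c)$ is $C^2$ and
\begin{equation}\label{eq:utility}
u'>0,\qquad u''<0,\qquad u'(0+)=\infty,\qquad u'(\infty)=0,\qquad\lim_{c\to\infty}u''(c)/u'(c)=0 .
\end{equation}
This class contains the isoelastic utilities $u'(c)=c^{-\gamma}$ for all $\gamma>0$.

\paragraph{Risky returns.}
When the return depends on the shock, stationary wealth can be unbounded, with a Pareto tail \cite{BBZ15,MST20}.

\begin{proposition}\label{prop:risky}
Assume that $M=c^{-\gamma}$ with $\gamma>0$. Then every $\theta\in\Omega$ at which the matrix $\big(\beta\,\Pi(z,z')R(z',p)^{1-\gamma}\big)$ has spectral radius less than $1$ is admissible.
\end{proposition}

\section{Finiteness of stationary equilibria}\label{sec:finite}

Throughout this section, $\Omega'\subseteq\Omega$ is an open set of admissible parameters.

\subsection{Clearing the asset market}

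Let $d=1$, and let the demand for savings be a locally Lipschitz function $K\colon P\to(0,\infty)$.

\begin{definition}
A price $p$ is a \emph{stationary equilibrium} for the discount factor $e^b$ if $(p,b)\in\Omega$ and $A(p,b)=K(p)$. It is \emph{regular} if $A(\cdot,b)-K$ changes sign at $p$, and if there are a neighborhood $V$ of $p$ and a real number $m$ such that:
\begin{enumerate}
\item for every $\tilde b$ close to $b$, the set $V$ contains an equilibrium for $e^{\tilde b}$;
\item all such equilibria satisfy $\tilde p-p=m(\tilde b-b)+o(\tilde b-b)$.
\end{enumerate}
\end{definition}

By Proposition~\ref{prop:stationary}, the condition $A=K$ says exactly that there is an invariant distribution with mean wealth $K(p)$.

\begin{theorem}\label{thm:main}
The set $\mathcal E=\{(p,b)\in\Omega':A(p,b)=K(p)\}$ is locally contained in the graph of a Lipschitz function $b=B(p)$. For almost every $b$, each compact subset of $\{p:(p,b)\in\Omega'\}$ contains finitely many stationary equilibria. If $A$ is finite and continuous on $\Omega'$, then for almost every $b$ all these equilibria are regular.
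\end{theorem}

\begin{proof}
Let $U\subseteq\Omega'$ be an open set as in Proposition~\ref{prop:comparison}, on which $\log K$ is Lipschitz and $K$ is bounded above and below. Take $(p,b)$ and $(\tilde p,\tilde b)$ in $\mathcal E\cap U$ with $\tilde b\ge b$, and put $\sigma=\tilde b-b-L|\tilde p-p|$. If $\sigma\ge0$, Corollary~\ref{cor:cone} gives
\[
K(\tilde p)\ge(1+\kappa\sigma)K(p),
\]
so that $\sigma\le C|\tilde p-p|$. This bound also holds if $\sigma<0$. Therefore
\[
|\tilde b-b|\le(L+C)\,|\tilde p-p|\qquad\text{on }\mathcal E\cap U .
\]
Hence $\mathcal E\cap U$ is contained in the graph of a Lipschitz function $B_U\colon\bR\to\bR$.

Cover $\Omega'$ by countably many such sets $U$, each of them bounded. By the area formula, there is a null set outside which every $b$ has the following two properties for all $U$ in the cover. First, the equation $B_U(p)=b$ has finitely many solutions with $(p,b)\in U$. Second, $B_U$ has a nonzero derivative at each solution. A compact subset of $\Omega'$ is covered by finitely many of the sets $U$, which proves finiteness.

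Assume now that $A$ is finite and continuous. Let $(p,b)\in\mathcal E\cap U$, with $b$ outside the null set. Near this point $A$ is positive, hence strictly increasing in its second variable by Corollary~\ref{cor:cone}. By continuity, for each $\tilde p$ close to $p$ there is exactly one $\tilde b$ close to $b$ with $A(\tilde p,\tilde b)=K(\tilde p)$, and it must be $B_U(\tilde p)$. Thus, near $(p,b)$, the difference $A(\tilde p,\tilde b)-K(\tilde p)$ has the sign of $\tilde b-B_U(\tilde p)$. Since $B_U'(p)\neq0$, the equilibrium is regular with $m=1/B_U'(p)$. The existence of nearby equilibria follows from the intermediate value theorem.
\end{proof}

With Proposition~\ref{prop:risky}, this applies to economies with capital income risk and unbounded wealth.

\begin{remark}\label{rem:sharp}
At this level of generality, the exceptional discount factors cannot be removed. Take $u=\log$, a riskless return $R=p$, and an income that alternates between $y_1$ and $y_2<y_1$. If $y_2/y_1<\beta R<1$, the Euler equation is solved by saving $(\beta Ry_1-y_2)/(R(1+\beta))$ when income is $y_1$ and nothing when it is $y_2$. So $A$ is half of this amount, and it is smooth. Any Lipschitz graph $b=B(p)$ in this region is then a set of equilibria for $K(p)=A(p,B(p))$. A constant $B$ gives a continuum of equilibria.
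\end{remark}

\subsection{The Aiyagari and Huggett economies}

Here $u$ satisfies \eqref{eq:utility} and $p=R$ is the riskless gross return. The set $Z\subset(0,\infty)$ has at least two elements, all entries of $\Pi$ are positive, and $\bE z_0=1$. As usual, equilibria are sought in the range $\beta R<1$, since households facing income risk accumulate unbounded wealth otherwise \cite{CW00,Aci18}.

\paragraph{Aiyagari economy.}
The production function $f\ge0$ is $C^2$ on $(0,\infty)$, with $f'>0$, $f''<0$, $f'(0+)=\infty$ and $f'(\infty)=0$. Capital depreciates at rate $\delta_0\in(0,1]$. For $R>1-\delta_0$, the demand $K(R)$ solves $f'(K)=R-1+\delta_0$. The wage is $w(R)=f(K)-Kf'(K)>0$, and $y=w(R)z$. The discount factor ranges over $(0,1)$.

\paragraph{Huggett economy.}
Households have income $z$ and trade a bond in zero net supply, with a debt limit $\ell>0$. Measuring wealth from the debt limit, we have $y=z-(R-1)\ell$ and $K=\ell$, and $P$ is the set of $R>0$ for which $y$ is positive. The discount factor ranges over $(\ell/(\ell+\min Z),1)$, so that $(0,1/\beta]\subset P$.

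\begin{theorem}\label{thm:canonical}
In both economies, for almost every discount factor, the number of stationary equilibria is finite and odd, and every stationary equilibrium is regular.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:riskless}, Theorem~\ref{thm:main} applies with $\Omega'=\Omega$ and $A$ continuous. Fix $\beta$ outside the null set given by that theorem. We examine the sign of $A-K$ at both ends of the interval of returns.

As $R\uparrow1/\beta$, the demand $K$ stays bounded while $A\to\infty$. This divergence is classical \cite{Aci18}, and a proof is given in the Appendix. So $A>K$ near the right end.

In the Aiyagari economy, stationarity gives $A=RA+w-\bE c_0$, hence $(1-R)A<w$. If $R<1$ and $A\ge K$, it follows that $(1-R)K<w$, that is, $\delta_0K<f(K)$. This fails for large $K$, and $K\to\infty$ as $R\downarrow1-\delta_0$. So $A<K$ near the left end.

In the Huggett economy with $R\le1$, income lies between $\min Z$ and $\max Z+\ell$. The bound \eqref{eq:hbound} of the Appendix gives $h\le u'(\min Z)$. If $g(0,z)>0$ for some $z$, then \eqref{eq:euler} implies $u'(\max Z+\ell)\le R\,u'(\min Z)$, which fails for small $R$. So $A=0<K$ near the left end.

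The equilibria therefore lie in a compact interval, and they are finite in number. The function $A-K$ changes sign at each of them and has opposite signs at the two ends, so their number is odd.
\end{proof}

\subsection{Other market clearing conditions}

Many models involve aggregates that are not monotone in wealth or in $\beta$. Consider
\[
F(\theta)=\bE\,\varphi\big(a_0(\theta),a_1(\theta),z_0,p\big)\in\bR^d .
\]
We assume that $\varphi$ is measurable and that, locally uniformly on $\Omega'$,
\begin{equation}\label{eq:phi}
|\varphi(\tilde a,\tilde a',z,\tilde p)-\varphi(a,a',z,p)|\le C\big(|\tilde a-a|+|\tilde a'-a'|+(1+a+a')|\tilde p-p|\big)
\end{equation}
whenever $a,\tilde a\in J$, $a'=g_\theta(a,z)$ and $\tilde a'=g_{\tilde\theta}(\tilde a,z)$. Markets clear when $F=s$, where $s\in\bR^d$ is an exogenous net supply. For a single discount factor we treat one price. For several prices we let the discount factor vary across households, in the spirit of smoothing by aggregation \cite{Son75}.

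\begin{theorem}\label{thm:aggregates}
Assume that $A$ is finite and continuous on $\Omega'$.
\begin{enumerate}
\item Let $d=1$. For almost every $b$, the function $F(\cdot,b)$ is continuous and has locally bounded variation. For such $b$ and almost every $s$, the equation $F(p,b)=s$ has finitely many solutions in each compact subset of its domain.
\item Let $d$ be arbitrary, and let $\chi$ be a bounded probability density with compact support. Then $\bar F(p)=\int F(p,b)\chi(b)\,db$ is locally Lipschitz on the open set $\{p:\{p\}\times\operatorname{supp}\chi\subset\Omega'\}$. For almost every $s$, the equation $\bar F(p)=s$ has finitely many solutions in each compact subset of this set.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $U$ be as in Proposition~\ref{prop:comparison}, with $A$ bounded on $U$. Work in a compact box $Q\times[b_1,b_2]$ inside the interior of $U$. Take two close points $\theta,\tilde\theta$ of the box and put $r=|\tilde b-b|+L|\tilde p-p|$. By Corollary~\ref{cor:cone}, both $a_t(\theta)$ and $a_t(\tilde\theta)$ lie between $a_t(p,b-r)$ and $a_t(p,b+r)$. Using \eqref{eq:phi} and stationarity,
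\begin{equation}\label{eq:sandwich}
|F(\tilde\theta)-F(\theta)|\le C\big(A(p,b+r)-A(p,b-r)\big)+C|\tilde p-p| .
\end{equation}
In particular $F$ is continuous.

Now take $\tilde b=b$ and integrate \eqref{eq:sandwich} over $b$. The integral of $A(p,b+r)-A(p,b-r)$ over $[b_1,b_2]$ is at most $2r\sup_UA$. Hence, for $|\tilde p-p|$ small,
\begin{equation}\label{eq:integrated}
\int_{b_1}^{b_2}|F(\tilde p,b)-F(p,b)|\,db\le C|\tilde p-p| .
\end{equation}

Suppose that $d=1$. Let $V_n(b)$ be the sum of the absolute increments of $F(\cdot,b)$ along the $n$th dyadic partition of $Q$. By continuity, $V_n(b)$ increases to the total variation of $F(\cdot,b)$ on $Q$. By \eqref{eq:integrated}, $\int_{b_1}^{b_2}V_n\le C|Q|$ for large $n$. So the variation is finite for almost every $b\in[b_1,b_2]$. The interiors of countably many boxes cover $\Omega'$, and Banach's theorem gives the first assertion.

For the second assertion, cover $\{p\}\times\operatorname{supp}\chi$ by the interiors of finitely many boxes. Since $\chi$ is bounded, \eqref{eq:integrated} shows that $\bar F$ is Lipschitz near $p$. The area formula concludes the proof.
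\end{proof}

\paragraph{Endogenous labor.}
In the Aiyagari economy, let households choose hours $n\in[0,1]$ and goods $q>0$, with utility $u(q)-v(n)$. Assume that $v$ is $C^2$ on $[0,1]$ with $v',v''>0$. Let $c=q+wz(1-n)$ be the total spending on goods and leisure. The first order condition gives $n=\Lambda(wz\,u'(q))$, where $\Lambda$ is the inverse of $v'$, extended by the constants $0$ and $1$.

Thus $c$ is a locally Lipschitz function of $(q,w)$ whose slope in $q$ is at least $1$. Consequently $q$ and $n$ are locally Lipschitz in $(c,w)$, with $c-wz\le q\le c$. The marginal utility of spending is $M=u'(q)$, and Proposition~\ref{prop:riskless} applies. The first part of Theorem~\ref{thm:aggregates} then covers the condition
\[
\bE\big[a_0-K(R)\,z_0n_0\big]=s,
\]
where $K(R)$ is now capital per unit of labor and $s$ is the net foreign asset position.

\paragraph{Several consumption goods.}
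Let households have isoelastic utility over a constant elasticity aggregate of finitely many goods, with price index $I(p)$, and let the return be riskless. The marginal utility of spending is $M=c^{-\gamma}I(p)^{\gamma-1}$, and the demand for each good is smooth in $(c,p)$. Proposition~\ref{prop:riskless} applies again. The second part of Theorem~\ref{thm:aggregates} gives the analogue of Debreu's theorem: with dispersed discount factors, for almost every vector of exogenous supplies, the prices that clear the asset and goods markets are isolated.

\section{Conclusion}

We have shown that stationary equilibria of the Aiyagari and Huggett economies are finite in number and regular for almost every discount factor, without the restrictions on risk aversion that are used to obtain uniqueness. The argument replaces smoothness of aggregate savings by monotonicity along a cone of parameters. Two questions remain. The first is whether the exceptional set of discount factors is countable, or empty, for isoelastic utility and Cobb--Douglas production. The second is whether the dispersion of discount factors can be dropped from Theorem~\ref{thm:aggregates} when there are several prices.

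\appendix

\section*{Proof of Proposition~\ref{prop:rule}}

We use the contraction in marginal utilities of \cite{LS14,MST20}. Let $\rho<1$ be the spectral radius of $D$, and let $\omega$ be a positive vector with $D\omega=\rho\omega$. Put $N=\max_zM(y(z,p),z,p)/\omega(z)$. Let $\mathcal H$ be the set of continuous functions $h$ on $[0,\infty)\times Z$ that are nonincreasing in $a$ and satisfy $0\le h\le N\omega$. It is complete for the norm $\sup|h|/\omega$. Write $Dh(a,z)=\sum_{z'}D(z,z')h(a,z')$.

For $h\in\mathcal H$, the function $g\mapsto M(x-g,z,p)-Dh(g,z)$ is continuous and strictly increasing on $[0,x)$, and tends to $+\infty$ as $g\to x$. Let $g(a,z)$ be its zero if it has one, and $0$ otherwise. Set $Th=M(x-g,z,p)$. Then
\[
Th=\max\big(M(x,z,p),\,Dh(g,z)\big)\le N\omega .
\]
The function $g$ is nondecreasing in $a$, so this formula shows that $Th$ is nonincreasing. Hence $x-g$ is nondecreasing too, and both $g$ and $x-g$ are $R(z,p)$-Lipschitz in $a$. Thus $Th\in\mathcal H$.

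If $Th_1>Th_2$ at $(a,z)$, then the corresponding savings satisfy $g_1>g_2\ge0$. Therefore $Th_1=Dh_1(g_1,z)\le Dh_1(g_2,z)$, while $Th_2\ge Dh_2(g_2,z)$. This gives
\begin{equation}\label{eq:contraction}
0<Th_1-Th_2\le D(h_1-h_2)(g_2,z).
\end{equation}
So $T$ is a $\rho$-contraction, and its fixed point satisfies \eqref{eq:euler}. When $R$ does not depend on $z$ we can take $\omega=1$, and then
\begin{equation}\label{eq:hbound}
h\le\max_zM(y(z,p),z,p).
\end{equation}

It remains to check optimality. The resources of any feasible plan are at most those obtained by never consuming. Hence
\[
\beta^t\,\bE x_t\le C\sum_{j\le t}\beta^j\rho^{t-j},
\]
which is summable. As $u\le C(1+c)$, the objective is well defined in $[-\infty,\infty)$. It is finite for the plan $(a_t,c_t)$ given by $g$, because $c$ is bounded away from $0$. For any other feasible plan $(\hat a_t,\hat c_t)$, concavity, summation by parts and \eqref{eq:euler} give
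\[
\bE\sum_{t\le n}\beta^t\big(u(\hat c_t)-u(c_t)\big)\le\bE\sum_{t\le n}\beta^th(a_t,z_t)(\hat c_t-c_t)\le\beta^n\,\bE\big[h(a_n,z_n)\,a_{n+1}\big].
\]
The right-hand side tends to $0$, so $g$ is optimal. Uniqueness follows from strict concavity. \qed

\section*{Proof of Proposition~\ref{prop:stationary}}

If $a_0(\theta)<\infty$ almost surely, then $a_{t+1}(\theta)=g(a_t(\theta),z_t)$ by continuity. Since $a_t(\theta)$ depends only on the shocks before time $t$, the law of $(a_0(\theta),z_0)$ is invariant.

Conversely, let $(a_t,z_t)_{t\in\mathbb Z}$ be a stationary version of the chain. Let $\pi(a,z)$ be the probability, starting from $(a,z)$, that $a_t=0$ for some $t\ge1$. If $\pi(a,z)=0$, then \eqref{eq:euler} is an equality along almost every path. Iterating it gives $h(a,z)\le C\rho^n$ for all $n$, which contradicts $h>0$. Thus $\pi>0$ everywhere, and by Poincar\'e recurrence $\limsup_t\pi(a_t,z_t)>0$ almost surely.

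Let $E$ be the event that $a_t=0$ for some $t\ge1$. Its conditional probability given the past up to time $t$ is at least $\pi(a_t,z_t)$, and it converges to the indicator of $E$ by L\'evy's zero-one law. Hence $\bP(E)=1$. By stationarity, there is almost surely a time $j\le0$ with $a_j=0$.

A household that starts with zero wealth at a time $-n\le j$ stays below $(a_t)$. It therefore has zero wealth at time $j$, and agrees with $(a_t)$ afterwards. Thus $a_0=a_0(\theta)$ almost surely. \qed

\section*{Proofs of Propositions~\ref{prop:riskless} and~\ref{prop:risky}}

\paragraph{Riskless returns.}
Let $U\subset\Omega$ be a compact neighborhood of $\theta_0$. On $U$ we have $\beta R\le\rho<1$ and $R\ge R_0>0$. By \eqref{eq:hbound}, the functions $h_\theta$ are uniformly bounded, so $c_\theta$ is uniformly bounded away from $0$.

Let $H(a)$ be the supremum of $h_\theta(a,z)$ over $U\times Z$, and define $\bar M(c)$ similarly from $M$. Both are nonincreasing, and $\bar M(c)\to0$ as $c\to\infty$ by Dini's theorem. For $a>0$, one of $c$ and $g$ is at least $R_0a/2$. Hence \eqref{eq:euler} gives
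\[
H(a)\le\max\big(\bar M(R_0a/2),\ \rho H(R_0a/2)\big).
\]
It follows that $H(a)\to0$. Therefore $c_\theta(a,z)\to\infty$ as $a\to\infty$, uniformly on $U\times Z$.

Let $\Delta$ be the maximum of $y$ on $U\times Z$. Fix $a>0$, choose $z$ maximizing $g(a,\cdot)$, and put $c=c(a,z)$. Then $c(a,z')\ge c-\Delta$ for every $z'$. If $g(a,z)\ge a$ and $a$ is large, then \eqref{eq:euler} gives
\[
M(c,z,p)\le\rho\max_{z'}h(a,z')\le\rho\max_{z'}M(c-\Delta,z',p).
\]
For large $a$ this contradicts the assumption on the ratio. So there is $\bar a$ with $g_\theta(\bar a,z)<\bar a$ on $U\times Z$, and $J=[0,\bar a]$ is invariant. On $J$, consumption stays in a compact subset of $(0,\infty)$, so both conditions of Definition~\ref{def:admissible} hold.

For continuity, let $\theta_n\to\theta$ in $U$. The rules $g_{\theta_n}$ are uniformly Lipschitz on $J$. Any uniform limit point has the monotonicity properties of Proposition~\ref{prop:rule}, maps $J\times Z$ into $J$, and satisfies \eqref{eq:euler} for $\theta$. By \eqref{eq:contraction}, applied on $J$, it equals $g_\theta$. Every weak limit point of the invariant laws, which are carried by $J\times Z$, is thus invariant for $g_\theta$. Proposition~\ref{prop:stationary} then gives $A(\theta_n)\to A(\theta)$. \qed

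\paragraph{Risky returns.}
By the Perron--Frobenius theorem and continuity, there are a positive vector $v$ and a number $\rho<1$ such that
\[
\sum_{z'}\beta\,\Pi(z,z')R(z',p)^{1-\gamma}v(z')\le\rho\,v(z)
\]
for all $z$ and all $\theta$ close to $\theta_0$. Choose $N'$ with $N'v\ge(1-\rho^{1/\gamma})^{-\gamma}$. We claim that $T$ preserves the closed subset of $\mathcal H$ defined by $h\le N'v\,x^{-\gamma}$.

If $g<\rho^{1/\gamma}x$, then $Th=(x-g)^{-\gamma}\le N'v\,x^{-\gamma}$. Otherwise $g>0$, and $x(g,z')\ge R(z',p)g$ gives
\[
Th=Dh(g,z)\le N'\rho\,v\,g^{-\gamma}\le N'v\,x^{-\gamma}.
\]
This proves the claim. The subset contains $0$, so it contains the fixed point of $T$. Thus $c\ge(N'v)^{-1/\gamma}x$, uniformly near $\theta_0$. As $\log M=-\gamma\log c$, Definition~\ref{def:admissible} holds with $J=[0,\infty)$. \qed

\section*{Divergence of savings in Theorem~\ref{thm:canonical}}

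Consider the stationary process for a return $R<1/\beta$ close to $1/\beta$, and write $h_t=u'(c_t)$. By \eqref{eq:hbound}, $h_t\le N$ with $N$ independent of $R$. Let $\bE_t$ denote conditional expectation given the past up to time $t$, and put $\xi_t=h_t/(\beta R)-\bE_th_{t+1}$. By \eqref{eq:euler}, $\xi_t\ge0$. By stationarity, $\bE\xi_t\le N(1/(\beta R)-1)$. Therefore
\[
\bE(h_{t+1}-h_t)^2=2\,\bE\big[h_t(h_t-\bE_th_{t+1})\big]\le2\,\bE[h_t\xi_t]\le2N^2\Big(\frac1{\beta R}-1\Big).
\]

Suppose that $A$ stays bounded along a sequence $R\uparrow1/\beta$. The laws of $(a_t,z_t)_{t\ge0}$ are then tight, and we pass to a weak limit. The limit process is stationary and satisfies the budget equation with $R=1/\beta>1$. By the estimate above, its consumption is constant in time. Given $(a_0,a_1,z_0)$, the sequence $(z_t)_{t\ge1}$ is still the Markov chain started from $z_0$.

Since $R^{-n}a_n\to0$ in probability, iterating the budget equation gives
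\[
\sum_{t\ge1}R^{-t}y(z_t)=\frac{c_0}{R-1}-a_1 .
\]
The right-hand side is a function of $(a_0,a_1,z_0)$. Given these variables, the next $n$ incomes are all maximal with positive probability, and they are all minimal with positive probability. For large $n$, these two events force the left-hand side into disjoint intervals. This is a contradiction, so $A\to\infty$. \qed

\end{document}
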